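\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=3.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\st}{\ ;\ }
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A level-set formula for the sum of Lebesgue and Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $K$-functional between $L^p(\R^n)$ and $\dot W^{k,q}(\R^n)$ for all $n,k\ge1$ and all distinct $p,q\in[1,+\infty)$, including the total variation case $q=1$ beyond the Sobolev exponent. With $\beta=kq/(q-p)$, one has
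\[
\inf_{u=v+w}\int_{\R^n}\abs{v}^p+\abs{D^kw}^q
\simeq
\iint\limits_{\abs{\Delta_h^ku(x)}>\abs{h}^\beta}\abs{h}^{\beta p-n}\dif x\dif h .
\]
In particular, this determines the minimum of the Rudin--Osher--Fatemi functional up to constants in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

For integers $n,k\ge1$ and $q\in[1,+\infty)$, the \emph{homogeneous Sobolev space} $\dot W^{k,q}(\R^n)$ consists of the functions $w\in L^1_\loc(\R^n)$ whose distributional derivative $D^kw$ belongs to $L^q(\R^n)$. If $p\in[1,+\infty)$, the position of a function $u$ between $L^p(\R^n)$ and $\dot W^{k,q}(\R^n)$ is measured by \emph{Peetre's $K$-functional}
\begin{equation}\label{eq_K}
K(t,u)=\inf\bigl\{\norm{v}_{L^p}+t\norm{D^kw}_{L^q}\st u=v+w\bigr\},\qquad t>0 .
\end{equation}
It is a classical problem of interpolation theory to express this infimum, up to multiplicative constants, in terms of $u$ alone. When $q=1$, the known answers stop at the Sobolev exponent; they do not cover the couple $(L^2,BV)$ of total variation denoising \cite{ROF} in dimension $n\ge3$. We solve the problem for all finite exponents $p \ne q$ by a single formula, involving the differences
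\[
\Delta_h^ku(x)=\sum_{i=0}^k(-1)^{k-i}\binom ki u(x+ih).
\]
The symbol $\simeq$ denotes two-sided bounds in $[0,+\infty]$, with constants depending only on $n$, $k$ and the exponents.

\begin{theorem}\label{theorem_main}
Let $n,k\ge1$, let $p,q\in[1,+\infty)$ be distinct, and let $\beta=kq/(q-p)$. For every $u\in L^1_\loc(\R^n)$,
\[
\inf_{u=v+w}\ \int_{\R^n}\abs{v}^p+\abs{D^kw}^q
\simeq
\iint\limits_{\substack{(x,h)\in\R^n\times\R^n\\ \abs{\Delta_h^ku(x)}>\abs{h}^\beta}}\abs{h}^{\beta p-n}\dif x\dif h .
\]
When $q=1$, the same holds if $D^kw$ is allowed to be a finite measure.
\end{theorem}

The threshold $\abs h^\beta$ is the amplitude $a$ for which the Lebesgue cost $a^p$ and the Sobolev cost $a^q/\abs h^{kq}$ of an oscillation at scale $\abs h$ coincide. For $k=q=1$ and $p=2$, Theorem~\ref{theorem_main} applied to $u/\lambda$ gives, in every dimension,
\[
\inf_{w}\ \int_{\R^n}\abs{u-w}^2+\lambda\int_{\R^n}\abs{Dw}
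\simeq
\iint\limits_{\abs{u(x)-u(y)}\,\abs{x-y}>\lambda}\frac{\lambda^2}{\abs{x-y}^{n+2}}\dif x\dif y ,
\]
and the proof constructs a near-minimizer explicitly.

As a consequence, the $K$-functional is given by the rearrangement of one difference quotient. Let $\dif\nu=\abs h^{\beta p-n}\dif x\dif h$, and let
\[
Qu(x,h)=\frac{\abs{\Delta_h^ku(x)}}{\abs h^\beta},\qquad
(Qu)^*(\mu)=\inf\bigl\{\lambda>0\st\nu(\{Qu>\lambda\})\le\mu\bigr\}.
\]

\begin{theorem}\label{theorem_K}
Under the assumptions of Theorem~\ref{theorem_main}, for every $\mu>0$,
\[
K\bigl(\mu^{\frac1p-\frac1q},u\bigr)\simeq\mu^{\frac1p}\,(Qu)^*(\mu).
\]
\end{theorem}

For $p=q$, the $K$-functional is equivalent to a modulus of smoothness \cite{JohnenScherer}. For $p\neq q$, Brudnyi and Kruglyak expressed it through local polynomial approximation on packings of cubes, in the range $\frac1q-\frac1p\le\frac kn$ of the Sobolev embedding; see \cite{Kruglyak,KislyakovKruglyak}. Cohen, DeVore, Petrushev and Xu \cite{CDPX} obtained near-minimizers for $(L^2,BV)$ in the plane by Haar thresholding, and their results were extended to the critical exponent $p=\frac n{n-1}$ in \cite{Wojtaszczyk,BDKPW}. When $p,q>1$, Littlewood--Paley theory reduces \eqref{eq_K} to a couple of function lattices, but this fails for $q=1$. For $k=q=1$ and $p>\frac n{n-1}$, Cohen, Dahmen, Daubechies and DeVore \cite{CDDD} identified real interpolation spaces by trapping $BV$ between two different sequence spaces, which does not determine $K(t,u)$. To our knowledge, no formula was available when $q=1$ and $1-\frac1p>\frac kn$, and the formula above is new in the other cases as well.

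The right-hand side in Theorem~\ref{theorem_main} belongs to the family of level-set functionals of Brezis, Seeger, Van Schaftingen and Yung \cite{BVY,BSVY}; see \cite{HLYYZ} for higher orders and \cite{GuYung} for Lebesgue norms. These works recover a norm from a supremum or a limit over all levels. Asymptotic lower bounds are proved in \cite{GobbinoPicenni}, Lorentz norms of difference quotients are related to interpolation in \cite{DSSVY}, and further estimates appear in \cite{DYYZ}. Theorem~\ref{theorem_main} identifies what the functional measures at \emph{each fixed level}, and shows that it is equivalent to a convex functional.

The Lebesgue space can be replaced by a fractional space. For $0<s<k$, let
\[
\abs{v}_{s,p}^p=\iint\limits_{\R^n\times\R^n}\frac{\abs{\Delta_h^kv(x)}^p}{\abs h^{n+sp}}\dif x\dif h ,
\]
which for $k=1$ is the Gagliardo energy of $\dot W^{s,p}(\R^n)$.

\begin{theorem}\label{theorem_fractional}
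Let $n,k\ge1$, let $1\le q<p<+\infty$, let $0<s<k-\frac1q+\frac1p$, and let $\beta=\frac{sp-kq}{p-q}$. For every $u\in L^1_\loc(\R^n)$,
\[
\inf_{u=v+w}\ \abs{v}_{s,p}^p+\int_{\R^n}\abs{D^kw}^q
\simeq
\iint\limits_{\R^n\times\R^n}\frac{\min\bigl(\abs{\Delta_h^ku(x)},\abs h^\beta\bigr)^p}{\abs h^{n+sp}}\dif x\dif h .
\]
\end{theorem}

The case $k=1$, $q=sp>1$ corresponds to the description of $\dot W^{s,p}+\dot W^{1,sp}$ in \cite{VanSchaftingen}. When $k=q=1$ the assumption reads $sp<1$, and it is necessary for the formula by the counterexamples in \cite{BSVY}. We do not treat the remaining values of $s$, nor the exponent $p=+\infty$ in \eqref{eq_K}.

\bigbreak

Bounding the double integrals by the energy of a given decomposition is essentially known; the proof is included in Section~\ref{section_sums}.

For the converse, we start from the method by which Rodiac and Van Schaftingen \cite{RodiacVanSchaftingen} characterized sums of fractional Sobolev spaces. They extend $u$ to the half-space $\R^{n+1}_+$, assign each point of the half-space to the space in which the derivative of the extension is cheapest, and rebuild one function from each region. We use this scheme at the dyadic heights $2^{-j}$, with two changes.

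First, a level set says nothing about the size of large differences, so averages and Jensen's inequality are not available. We extend $u$ by \emph{medians}, and control the extension with the self-correction argument of Rubinfeld and Sudan \cite{RubinfeldSudan} for testing polynomials.

Second, the reconstruction estimate of \cite{RodiacVanSchaftingen} degenerates at integer smoothness. We split the half-space with smooth cut-offs and sum by parts, so that only the \emph{interface} between the two regions contributes to $D^kw$. On this interface the size of the extension is prescribed by the threshold. A related cancellation along trees of cubes occurs in \cite{CDPX}.

\section{Level-set estimate of sums}\label{section_sums}

Throughout the paper, given $q\ge1$ and $\gamma\ne0$, we write
\begin{equation}\label{eq_E}
\beta=k+\frac\gamma q,\qquad
\cE(u)=\iint\limits_{\abs{\Delta_h^ku(x)}>\abs h^\beta}\abs h^{\gamma-n}\dif x\dif h .
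\end{equation}
Theorem~\ref{theorem_main} corresponds to $\gamma=\beta p=kpq/(q-p)$. Thus $\gamma>0$ when $p<q$, and $\gamma<-kq\le-1$ when $p>q$.

\begin{proposition}\label{proposition_sum}
Under the assumptions of Theorem~\ref{theorem_main}, with $\gamma=\beta p$,
\[
\cE(v+w)\le C\int_{\R^n}\abs v^p+\abs{D^kw}^q .
\]
\end{proposition}

We rely on a one-dimensional estimate from \cite{BSVY}, whose short proof we recall.

\begin{lemma}\label{lemma_line}
Assume that $q>1$ and $\gamma\ne0$, or that $q=1$ and $\gamma<-1$. If $g\in L^q(\R)$ is nonnegative and $G=\{(x,r)\in\R\times(0,+\infty)\st\int_x^{x+r}g>r^{1+\gamma/q}\}$, then
\[
\iint_Gr^{\gamma-1}\dif x\dif r\le C\int_\R g^q .
\]
\end{lemma}

\begin{proof}
On $G$ we have $r^\gamma<(\mathcal Mg(x))^q$, where $\mathcal M$ is the uncentred maximal operator. The integral is thus at most $\abs\gamma^{-1}\int_\R(\mathcal Mg)^q$, which settles the case $q>1$.

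Let $q=1$ and fix $x_0\in\R$. Given $x_i$, define $x_{i+1}>x_i$ and $m_i$ by
\[
m_i=\int_{x_i}^{x_{i+1}}g=(x_{i+1}-x_i)^{1+\gamma}.
\]
This is possible unless $g=0$ almost everywhere on $(x_i,+\infty)$, in which case we set $x_{i+1}=+\infty$ and $m_i=0$, and stop. Since $x_{i+1}-x_i\ge\norm g_{L^1}^{1/(1+\gamma)}$, the intervals $[x_i,x_{i+1})$ cover $[x_0,+\infty)$.

Let $(x,r)\in G$ with $x_i\le x<x_{i+1}$. Then $x+r>x_{i+1}$, since otherwise $\int_x^{x+r}g\le m_i\le r^{1+\gamma}$. Moreover $r^{1+\gamma}<m_i+m_{i+1}$. This follows from the definition of $G$ if $x+r\le x_{i+2}$, and from $r>x_{i+2}-x_{i+1}$ otherwise. These pairs therefore contribute at most
\[
\int_{r^{1+\gamma}<m_i+m_{i+1}}r^\gamma\dif r=\frac{m_i+m_{i+1}}{\abs{1+\gamma}}.
\]
We sum over $i$ and let $x_0\to-\infty$.
\end{proof}

\begin{lemma}\label{lemma_Sobolev}
For $q$ and $\gamma$ as in Lemma~\ref{lemma_line}, one has $\cE(w)\le C\int_{\R^n}\abs{D^kw}^q$ for every $w\in\dot W^{k,q}(\R^n)$. If $q=1$, this also holds when $D^kw$ is a finite measure.
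\end{lemma}

\begin{proof}
By mollification and Fatou's lemma, we can assume that $w$ is smooth. For $e\in\mathbb S^{n-1}$ and $r>0$,
\[
\abs{\Delta_{re}^kw(x)}
=\biggl\lvert\int_{[0,r]^k}\partial_e^kw\bigl(x+(t_1+\dots+t_k)e\bigr)\dif t\biggr\rvert
\le r^{k-1}\int_0^{kr}\abs{\partial_e^kw(x+te)}\dif t .
\]
Hence $\abs{\Delta_{re}^kw(x)}>r^\beta$ implies that the last integral exceeds $r^{1+\gamma/q}$. We write $h=re$, apply Lemma~\ref{lemma_line} to $k^{1+\gamma/q}\abs{\partial_e^kw}$ on each line parallel to $e$, and integrate over the lines and over $e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_sum}]
We have $\cE(v+w)\le\cE(2v)+\cE(2w)$, and Lemma~\ref{lemma_Sobolev} controls $\cE(2w)$. If $2\abs{\Delta_h^kv(x)}>\abs h^\beta$, then $2^{k+1}\abs{v(x+ih)}>\abs h^\beta$ for some $i\in\{0,\dots,k\}$. Therefore, whatever the sign of $\beta$,
\[
\cE(2v)\le(k+1)\int_{\R^n}\int_{\abs h^\beta<2^{k+1}\abs{v(y)}}\abs h^{\beta p-n}\dif h\dif y
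=C\int_{\R^n}\abs v^p .\qedhere
\]
\end{proof}

\section{Decomposition into Lebesgue and Sobolev parts}\label{section_decomposition}

Together with Proposition~\ref{proposition_sum}, the next statement proves Theorem~\ref{theorem_main}.

\begin{proposition}\label{proposition_decomposition}
Under the assumptions of Theorem~\ref{theorem_main}, with $\gamma=\beta p$, if $\cE(u)<+\infty$, then there exist $v\in L^p(\R^n)$ and $w\in\dot W^{k,q}(\R^n)$ such that $u=v+w$ and
\[
\int_{\R^n}\abs v^p+\abs{D^kw}^q\le C\,\cE(u).
\]
\end{proposition}

We fix a real-valued Borel representative of $u\in L^1_\loc(\R^n)$. With $c_i=(-1)^{i-1}\binom ki$, we set
\[
Tu(x,h)=\sum_{i=1}^kc_i\,u(x+ih)=u(x)-(-1)^k\Delta_h^ku(x).
\]
Let
\[
R=7(k+1),\qquad L=kR+2,\qquad r_j=2^{-j},\qquad A_j=\{h\in\R^n\st r_j\le\abs h\le Rr_j\}.
\]
For $j\in\Z$, we define $m_j(x)$ as the smallest median of $Tu(x,\cdot)$ on $A_j$:
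\[
m_j(x)=\min\bigl\{a\in\R\st\abs{\{h\in A_j\st Tu(x,h)\le a\}}\ge\tfrac12\abs{A_j}\bigr\}.
\]
The function $m_j$ is Borel by Fubini's theorem. It is locally bounded, since $\abs{m_j(x)}\le2\abs{A_j}^{-1}\int_{A_j}\abs{Tu(x,h)}\dif h$.

We will use the Whitney--Brudnyi inequality \cite{Brudnyi}: if $f$ is continuous on a closed ball $B\subset\R^n$, then some polynomial $P$ of degree less than $k$ satisfies
\begin{equation}\label{eq_Whitney}
\sup_B\abs{f-P}\le C(n,k)\sup\bigl\{\abs{\Delta_y^kf(x)}\st x,x+ky\in B\bigr\}.
\end{equation}
The first lemma is a version of \eqref{eq_Whitney} in which the differences are only controlled outside a small set. The two identities in its proof are those of \cite{RubinfeldSudan}.

\begin{lemma}\label{lemma_median}
There exist $\eta_0>0$ and $C$, depending only on $n$ and $k$, with the following property. If $\delta\ge0$, $0<\eta\le\eta_0$ and
\[
\bigl\lvert\{(y,h)\in B(0,L)\times A_0\st\abs{\Delta_h^ku(y)}>\delta\}\bigr\rvert\le\eta ,
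\]
then
\begin{enumerate}
\item[(i)] for every $x\in B(0,2)$, one has $\abs{Tu(x,h)-m_0(x)}\le2^{k+1}\delta$ for all $h\in A_0$ outside a set of measure at most $C\eta$;
\item[(ii)] some polynomial $P$ of degree less than $k$ satisfies $\abs{m_0-P}\le C\delta$ everywhere in $B(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding $\sum_{i,l=1}^kc_ic_l\,u(x+ih+lh')$ in two ways, we get
\[
Tu(x,h)-Tu(x,h')=(-1)^k\sum_{i=1}^kc_i\bigl(\Delta_{h'}^ku(x+ih)-\Delta_h^ku(x+ih')\bigr).
\]
Let $x\in B(0,2)$. Each of these $2k$ differences is bounded by $\delta$ outside a subset of $A_0\times A_0$ of measure at most $\eta$. Hence $\abs{Tu(x,h)-Tu(x,h')}\le2^{k+1}\delta$ outside a set of pairs of measure at most $2k\eta$. If $\abs{Tu(x,h)-m_0(x)}>2^{k+1}\delta$, then by definition of the median, $(h,h')$ is exceptional for at least half of the vectors $h'\in A_0$. The set of such $h$ has thus measure at most $4k\eta/\abs{A_0}$, which proves (i).

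Let now $x,x+ky\in B(0,2)$, so that $\abs y<4$, and let $Z=B(6e_1,1)$. For $h,h'\in Z$, we have
\begin{equation}\label{eq_array}
\sum_{i=0}^k(-1)^{k-i}\binom kiTu(x+iy,h+ih')=\sum_{l=1}^kc_l\,\Delta^k_{y+lh'}u(x+lh).
\end{equation}
The vectors $h+ih'$ and $y+lh'$ occurring here belong to $A_0$, and $x+lh\in B(0,L)$. By (i) and by the assumption, outside a subset of $Z\times Z$ of measure at most $C\eta$, we have for all $i\in\{0,\dots,k\}$ and $l\in\{1,\dots,k\}$,
\[
\abs{Tu(x+iy,h+ih')-m_0(x+iy)}\le2^{k+1}\delta,\qquad\abs{\Delta^k_{y+lh'}u(x+lh)}\le\delta .
\]
If $\eta_0$ is small enough, such a pair $(h,h')$ exists, and \eqref{eq_array} yields
\begin{equation}\label{eq_differences_median}
\abs{\Delta_y^km_0(x)}\le C\delta\qquad\text{whenever $x,x+ky\in B(0,2)$.}
\end{equation}

We apply \eqref{eq_Whitney} on $\bar B(0,1)$ to mollifications of $m_0$. The resulting polynomials are uniformly bounded on this ball, so a subsequence converges to some $P$, and $\abs{m_0-P}\le C\delta$ almost everywhere in $B(0,1)$. For an arbitrary $x\in B(0,1)$, we choose a small $y$ such that this bound holds at $x+y,\dots,x+ky$. Since $\Delta_y^kP=0$, the bound at $x$ follows from \eqref{eq_differences_median}.
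\end{proof}

We fix $\varphi\in C_c^\infty(B(0,\frac12))$ such that $P*\varphi=P$ for every polynomial $P$ of degree less than $k$. The extension of $u$ at height $r_j$ is the smooth function
\[
U_j=m_j*\varphi_j,\qquad\text{where }\varphi_j(x)=r_j^{-n}\varphi(x/r_j).
\]

\begin{lemma}\label{lemma_extension}
There exist $\varepsilon>0$ and $C$, depending only on $n$ and $k$, such that if $x\in\R^n$, $j\in\Z$, $\delta\ge0$ and
\begin{equation}\label{eq_good}
\bigl\lvert\{(y,h)\in B(x,Lr_j)\times(A_j\cup A_{j+1})\st\abs{\Delta_h^ku(y)}>\delta\}\bigr\rvert\le\varepsilon r_j^{2n},
\end{equation}
then for $0\le l\le k$,
\begin{equation}\label{eq_extension}
\abs{D^l(U_{j+1}-U_j)(x)}\le C\delta r_j^{-l},\qquad
\abs{D^kU_j(x)}+\abs{D^kU_{j+1}(x)}\le C\delta r_j^{-k}.
\end{equation}
If moreover
\begin{equation}\label{eq_good_point}
\bigl\lvert\{h\in A_j\st\abs{\Delta_h^ku(x)}>\delta\}\bigr\rvert\le\varepsilon r_j^n,
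\end{equation}
then $\abs{u(x)-U_j(x)}\le C\delta$.
\end{lemma}

\begin{proof}
By translation and dilation, we can assume that $x=0$ and $j=0$. If $4^n\varepsilon\le\eta_0$, Lemma~\ref{lemma_median} applies at both scales $1$ and $\frac12$. Let $P$ be the polynomial given at scale $1$.

Let $z\in B(0,\frac12)$. If $\varepsilon$ is small, the exceptional sets in (i) at the two scales do not cover $A_0\cap A_1$. Some value $Tu(z,h)$ is thus within $2^{k+1}\delta$ of both $m_0(z)$ and $m_1(z)$. It follows that
\[
\abs{m_0-P}+\abs{m_1-P}\le C\delta\qquad\text{in $B(0,\tfrac12)$.}
\]
Since $U_i-P=(m_i-P)*\varphi_i$, we get $\abs{D^l(U_i-P)(0)}\le C\delta$ for $i\in\{0,1\}$ and $l\le k$. This implies \eqref{eq_extension}, because $D^kP=0$.

If \eqref{eq_good_point} holds and $\varepsilon$ is small, some $h\in A_0$ satisfies both $\abs{u(0)-Tu(0,h)}\le\delta$ and $\abs{Tu(0,h)-m_0(0)}\le2^{k+1}\delta$. We conclude since $m_0(0)$ and $U_0(0)$ are within $C\delta$ of $P(0)$.
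\end{proof}

We now split the half-space. In the next two lemmas, $q\ge1$ and $\gamma\ne0$ are arbitrary, $\beta$ and $\cE$ are given by \eqref{eq_E}, and $\cE(u)<+\infty$. We define
\begin{align*}
b_j(y)&=r_j^{-n}\bigl\lvert\{h\in A_j\cup A_{j+1}\st\abs{\Delta_h^ku(y)}>\abs h^\beta\}\bigr\rvert,\\
S_j&=\Bigl\{x\in\R^n\st\int_{B(x,Lr_j)}b_j>\varepsilon r_j^n\Bigr\},\\
N_j&=\bigl\{x\in\R^n\st\dist(x,S_j)<2r_j\ \text{ or }\ b_j(x)>\varepsilon\bigr\}.
\end{align*}
The set $S_j$ is open. With $M=\max(2^{-\beta},R^\beta)$, we have $\abs h^\beta\le Mr_j^\beta$ on $A_j\cup A_{j+1}$. Hence, for $\delta=Mr_j^\beta$,
\begin{equation}\label{eq_where_good}
\text{\eqref{eq_good} holds if $x\notin S_j$,}\qquad\text{and \eqref{eq_good_point} also holds if $x\notin N_j$.}
\end{equation}
By mollifying the characteristic function of the $\frac12r_j$-neighbourhood of $S_j$, we obtain a smooth function $\chi_j:\R^n\to[0,1]$ such that $\chi_j=1$ on $S_j$, $\abs{D^l\chi_j}\le Cr_j^{-l}$ for $l\le k$, and
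\begin{equation}\label{eq_support}
B(x,r_j)\subset N_j\qquad\text{for every $x\in\supp\chi_j$.}
\end{equation}
Finally, we set
\[
v_j=(1-\chi_j)(U_{j+1}-U_j),\qquad g=\sum_{j\in\Z}r_j^{\gamma/q}\mathbf 1_{N_j}.
\]

\begin{lemma}\label{lemma_splitting}
One has
\begin{equation}\label{eq_measure}
\sum_{j\in\Z}r_j^\gamma\abs{N_j}+\int_{\R^n}g^q\le C\,\cE(u).
\end{equation}
For every $j\in\Z$ and $0\le l\le k$,
\begin{gather}
\abs{D^lv_j}\le Cr_j^{\beta-l}\ \text{ in $\R^n$},\qquad\abs{u-U_j}\le Cr_j^\beta\ \text{ in $\R^n\setminus N_j$},\label{eq_vj}\\
(1-\chi_j)\bigl(\abs{D^kU_j}+\abs{D^kU_{j+1}}\bigr)\le Cr_j^{\gamma/q}\ \text{ in $\R^n$}.\label{eq_ends}
\end{gather}
For all integers $I<J$, everywhere in $\R^n$,
\begin{equation}\label{eq_Abel}
\biggl\lvert\sum_{j=I}^{J-1}D^kv_j-(1-\chi_{J-1})D^kU_J+(1-\chi_I)D^kU_I\biggr\rvert\le Cg .
\end{equation}
\end{lemma}

\begin{proof}
Each $h\ne0$ belongs to a bounded number of the sets $A_j\cup A_{j+1}$, and then $\abs h\simeq r_j$. Thus $\sum_jr_j^\gamma\int_{\R^n}b_j\le C\cE(u)$. If $\dist(x,S_j)<2r_j$, then $\int_{B(x,(L+2)r_j)}b_j>\varepsilon r_j^n$. By Chebyshev's inequality and Fubini's theorem, $\abs{N_j}\le C\int_{\R^n}b_j$. A sum of distinct terms of a geometric progression is comparable to their supremum, so $g^q\le C\sum_jr_j^\gamma\mathbf 1_{N_j}$. This proves \eqref{eq_measure}.

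Since $1-\chi_j$ vanishes on the open set $S_j$ and $\beta-k=\gamma/q$, the bounds \eqref{eq_vj} and \eqref{eq_ends} follow from \eqref{eq_where_good}, Lemma~\ref{lemma_extension} and Leibniz's rule.

Leibniz's rule also gives
\[
D^kv_j=(1-\chi_j)(D^kU_{j+1}-D^kU_j)+R_j ,
\]
where each term of $R_j$ contains a derivative of $\chi_j$. Hence $R_j$ vanishes outside $N_j\setminus S_j$, and $\abs{R_j}\le Cr_j^{\gamma/q}\mathbf 1_{N_j}$ by \eqref{eq_extension}. After summation by parts, the expression in \eqref{eq_Abel} equals
\[
\sum_{j=I+1}^{J-1}(\chi_j-\chi_{j-1})D^kU_j+\sum_{j=I}^{J-1}R_j .
\]
Suppose that $\chi_j(x)\ne\chi_{j-1}(x)$. The two values are not both $0$, so $x\in N_j\cup N_{j-1}$. They are not both $1$, so $x\notin S_j$ or $x\notin S_{j-1}$. In either case \eqref{eq_extension} gives $\abs{D^kU_j(x)}\le Cr_j^{\gamma/q}$, and \eqref{eq_Abel} follows.
\end{proof}

When $\gamma<0$, we have no bound for $D^kU_J$ on $S_{J-1}$ as $J\to+\infty$. The next lemma shows that these sets are removable if $\gamma<-1$.

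\begin{lemma}\label{lemma_limit}
Assume that $\gamma<-1$. Let $\Pi_j$ be polynomials of degree less than $k$, with $\Pi_j=0$ for $j\ge0$, such that $\sum_{j<0}(v_j-\Pi_j)$ converges in $C^k_\loc(\R^n)$. Let
\[
w_J=U_J-\sum_{j<J}(v_j-\Pi_j).
\]
Then $w=\lim_{J\to+\infty}w_J$ exists almost everywhere. If $w\in L^1_\loc(\R^n)$, then $w\in\dot W^{k,q}(\R^n)$ and $\int_{\R^n}\abs{D^kw}^q\le C\cE(u)$.
\end{lemma}

\begin{proof}
For $J\ge0$, we have
\begin{equation}\label{eq_increment}
w_{J+1}-w_J=\chi_J(U_{J+1}-U_J).
\end{equation}
Letting $I\to-\infty$ in \eqref{eq_Abel} and using \eqref{eq_ends}, we get
\begin{equation}\label{eq_wJ}
\abs{D^kw_J-\chi_{J-1}D^kU_J}\le Cg .
\end{equation}

Fix $e\in\mathbb S^{n-1}$. By \eqref{eq_support}, a line that meets $\supp\chi_j$ meets $N_j$ in a set of length at least $r_j$. By \eqref{eq_measure}, the lines parallel to $e$ that meet $\supp\chi_j$ thus form a set of $(n-1)$-dimensional measure at most
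\[
\abs{N_j}/r_j\le Cr_j^{-\gamma-1}\cE(u).
\]
(For $n=1$ this is the counting measure on a single line.) Since $\gamma<-1$, these bounds are summable over $j\ge0$. Hence, for almost every line $\ell$ parallel to $e$, there exists $J\ge0$ such that $\chi_j=0$ on $\ell$ for all $j\ge J-1$.

On such a line, by \eqref{eq_increment} and \eqref{eq_wJ}, the limit $w$ exists and equals the $C^k$ function $w_J$, and $\abs{\partial_e^kw_J}\le Cg$. If $w\in L^1_\loc(\R^n)$, we integrate by parts on each line and use Fubini's theorem to obtain
\[
\biggl\lvert\int_{\R^n}w\,\partial_e^k\phi\biggr\rvert\le C\int_{\R^n}g\,\abs\phi\qquad\text{for every $\phi\in C_c^\infty(\R^n)$.}
\]
Therefore the distribution $\partial_e^kw$ is a function bounded by $Cg$. Every partial derivative of order $k$ is a finite linear combination of operators $\partial_e^k$, so we conclude by \eqref{eq_measure}.
\end{proof}

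\begin{proof}[Proof of Proposition~\ref{proposition_decomposition} when $p>q$]
Here $\beta<0$ and $\gamma<-1$. By \eqref{eq_vj}, we can take $\Pi_j=0$ in Lemma~\ref{lemma_limit}, and \eqref{eq_increment} then holds for every $J\in\Z$. Let $w$ be given by this lemma and let $v=u-w$.

If $x\notin N_j$ for all $j\ge J$, then $w(x)=w_J(x)$, and by \eqref{eq_vj},
\[
\abs{v(x)}\le\abs{u(x)-U_J(x)}+\sum_{j<J}\abs{v_j(x)}\le Cr_J^\beta .
\]
By \eqref{eq_measure}, $\sum_{j\ge0}\abs{N_j}<+\infty$, so such an integer $J$ exists for almost every $x$. If every $J\in\Z$ is admissible, then $v(x)=0$. Otherwise we take the smallest one, for which $x\in N_{J-1}$. Since $\beta p=\gamma$, we get almost everywhere
\begin{equation}\label{eq_v}
\abs v^p\le C\sum_{j\in\Z}r_j^\gamma\mathbf 1_{N_j}.
\end{equation}
By \eqref{eq_measure}, $\int_{\R^n}\abs v^p\le C\cE(u)$. In particular $w=u-v\in L^1_\loc(\R^n)$, and Lemma~\ref{lemma_limit} gives the estimate on $D^kw$.
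\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_decomposition} when $p<q$]
Now $\beta>k$ and $\gamma>0$, and the two regions exchange their roles. If $\chi_j\not\equiv0$, then $r_j^{\gamma+n}\le C\cE(u)$ by \eqref{eq_support} and \eqref{eq_measure}. Hence there exists $I\in\Z$ such that $\chi_j\equiv0$ for all $j\le I$. We set
\[
w=U_I+\sum_{j\ge I}v_j,\qquad v=u-w .
\]
By \eqref{eq_vj}, the series converges uniformly with its derivatives up to order $k$. Letting $J\to+\infty$ in \eqref{eq_Abel} and using \eqref{eq_ends}, we get $\abs{D^kw}\le Cg$.

If $x\notin N_j$ for all $j\le J$, then $w(x)=U_J(x)+\sum_{j\ge J}v_j(x)$, and thus $\abs{v(x)}\le Cr_J^\beta$ by \eqref{eq_vj}. Since $\sum_{j\le0}\abs{N_j}<+\infty$, such an integer $J$ exists for almost every $x$. Either every $J$ is admissible and $v(x)=0$, or the largest one satisfies $x\in N_{J+1}$. Hence \eqref{eq_v} holds again, and we conclude by \eqref{eq_measure}.
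\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_K}]
Let $t=\mu^{\frac1p-\frac1q}$, and note that $\nu(\{Qu>\lambda\})=\cE(u/\lambda)$. If $\cE(u/\lambda)\le\mu$, Proposition~\ref{proposition_decomposition} gives $u=v+w$ with $\norm v_{L^p}\le C\lambda\mu^{1/p}$ and $\norm{D^kw}_{L^q}\le C\lambda\mu^{1/q}$. Hence $K(t,u)\le C\lambda\mu^{1/p}$.

Conversely, let $\kappa>K(t,u)$, and write $u=v+w$ with $\norm v_{L^p}\le\kappa$ and $\norm{D^kw}_{L^q}\le\kappa/t$. For $\lambda=a\kappa\mu^{-1/p}$, Proposition~\ref{proposition_sum} gives
\[
\cE(u/\lambda)\le C(a^{-p}+a^{-q})\mu\le\mu
\]
if $a$ is a large enough constant. Thus $\mu^{1/p}(Qu)^*(\mu)\le a\kappa$.
\end{proof}

\section{Decomposition into fractional and Sobolev parts}

In this section the exponents are those of Theorem~\ref{theorem_fractional}, and $\cF(u)$ denotes the double integral in that theorem. We set
\[
\gamma=(\beta-s)p=(\beta-k)q=-\frac{k-s}{\frac1q-\frac1p}.
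\]
This is consistent with \eqref{eq_E}. The upper bound on $s$ means that $\gamma<-1$, and we have $\cE(u)\le\cF(u)$.

\begin{proposition}\label{proposition_fractional}
If $u\in L^1_\loc(\R^n)$ and $\cF(u)<+\infty$, then there exist $v\in L^1_\loc(\R^n)$ and $w\in\dot W^{k,q}(\R^n)$ such that $u=v+w$ and
\[
\abs v_{s,p}^p+\int_{\R^n}\abs{D^kw}^q\le C\,\cF(u).
\]
\end{proposition}

\begin{proof}
We keep the construction of Section~\ref{section_decomposition} and refine the estimates outside $S_j$. Let
\begin{align*}
f_j(y)&=r_j^{-n}\int_{A_j\cup A_{j+1}}\min\bigl(\abs{\Delta_h^ku(y)},Mr_j^\beta\bigr)^p\dif h,\\
F_j(x)&=f_j(x)+r_j^{-n}\int_{B(x,Lr_j)}f_j ,
\end{align*}
and let $a_j=\norm{F_j}_{L^1}^{1/p}$. Since $\abs h\simeq r_j$ on $A_j\cup A_{j+1}$, we have
\begin{equation}\label{eq_aj}
\sum_{j\in\Z}r_j^{-sp}a_j^p\le C\,\cF(u).
\end{equation}
We claim that \eqref{eq_where_good} remains true with
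\[
\delta=\min\bigl(Mr_j^\beta,(F_j(x)/\varepsilon)^{1/p}\bigr).
\]
Indeed, if $\delta<Mr_j^\beta$, then $\abs{\Delta_h^ku}>\delta$ if and only if $\min(\abs{\Delta_h^ku},Mr_j^\beta)>\delta$, so that \eqref{eq_good} and \eqref{eq_good_point} follow from Chebyshev's inequality. Lemma~\ref{lemma_extension} now gives, for $0\le l\le k$,
\begin{equation}\label{eq_refined}
\norm{D^lv_j}_{L^p}\le Cr_j^{-l}a_j,\qquad\abs{u-U_j}^p\le CF_j\ \text{ in $\R^n\setminus N_j$}.
\end{equation}
By \eqref{eq_aj} and \eqref{eq_measure}, the series $\sum_{j\ge0}a_j$ and $\sum_{j\ge0}\abs{N_j}$ converge. Hence $U_j\to u$ almost everywhere as $j\to+\infty$, and $\sum_{j\ge0}v_j$ converges in $L^p(\R^n)$ and almost everywhere.

For $j<0$, let $\Pi_j$ be the Taylor polynomial of order $k-1$ of $v_j$ at the origin, and let $\Pi_j=0$ for $j\ge0$. Since $\abs{D^kv_j}\le Cr_j^{\gamma/q}$, the series $\sum_{j<0}(v_j-\Pi_j)$ converges in $C^k_\loc(\R^n)$. We set
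\[
v=\sum_{j\in\Z}(v_j-\Pi_j)\in L^1_\loc(\R^n).
\]
The function $w$ of Lemma~\ref{lemma_limit} is then $u-v$, and so $\int_{\R^n}\abs{D^kw}^q\le C\cF(u)$.

Finally, \eqref{eq_refined} implies that $\norm{\Delta_h^kv_j}_{L^p}\le C\min(1,\abs h/r_j)^ka_j$. Since $\Delta_h^k\Pi_j=0$, we have for $r_{i+1}<\abs h\le r_i$,
\[
r_i^{-s}\norm{\Delta_h^kv}_{L^p}\le C\sum_{j\ge i}2^{-s(j-i)}r_j^{-s}a_j+C\sum_{j<i}2^{-(k-s)(i-j)}r_j^{-s}a_j .
\]
As $0<s<k$, Young's convolution inequality on $\Z$ and \eqref{eq_aj} give $\abs v_{s,p}^p\le C\cF(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_fractional}]
One inequality is Proposition~\ref{proposition_fractional}. For the other, if $u=v+w$, then
\[
\cF(u)\le2^{p-1}\bigl(\abs v_{s,p}^p+\cF(w)\bigr).
\]
By the layer-cake formula, Lemma~\ref{lemma_Sobolev} and the assumption $p>q$,
\[
\cF(w)=p\int_0^1\sigma^{p-1}\cE(w/\sigma)\dif\sigma
\le C\int_0^1\sigma^{p-q-1}\dif\sigma\int_{\R^n}\abs{D^kw}^q
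\le C'\int_{\R^n}\abs{D^kw}^q .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKPW}
P. Bechler, R. DeVore, A. Kamont, G. Petrova and P. Wojtaszczyk,
\emph{Greedy wavelet projections are bounded on $BV$},
Trans. Amer. Math. Soc. \textbf{359} (2007), 619--635.

\bibitem{BSVY}
H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung,
\emph{Families of functionals representing Sobolev norms},
Anal. PDE \textbf{17} (2024), 943--979.

\bibitem{BVY}
H. Brezis, J. Van Schaftingen and P.-L. Yung,
\emph{A surprising formula for Sobolev norms},
Proc. Natl. Acad. Sci. USA \textbf{118} (2021), e2025254118.

\bibitem{Brudnyi}
Yu. A. Brudnyi,
\emph{A multidimensional analog of a theorem of Whitney},
Math. USSR-Sb. \textbf{11} (1970), 157--170.

\bibitem{CDDD}
A. Cohen, W. Dahmen, I. Daubechies and R. DeVore,
\emph{Harmonic analysis of the space $BV$},
Rev. Mat. Iberoamericana \textbf{19} (2003), 235--263.

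\bibitem{CDPX}
A. Cohen, R. DeVore, P. Petrushev and H. Xu,
\emph{Nonlinear approximation and the space $BV(\R^2)$},
Amer. J. Math. \textbf{121} (1999), 587--628.

\bibitem{DYYZ}
F. Dai, D. Yang, W. Yuan and Y. Zhao,
\emph{Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets},
arXiv:2610.04259.

\bibitem{DSSVY}
\'O. Dom\'inguez, A. Seeger, B. Street, J. Van Schaftingen and P.-L. Yung,
\emph{Spaces of Besov--Sobolev type and a problem on nonlinear approximation},
J. Funct. Anal. \textbf{284} (2023), 109775.

\bibitem{GobbinoPicenni}
M. Gobbino and N. Picenni,
\emph{Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms},
preprint (2023).

\bibitem{GuYung}
Q. Gu and P.-L. Yung,
\emph{A new formula for the $L^p$ norm},
J. Funct. Anal. \textbf{281} (2021), 109075.

\bibitem{HLYYZ}
P. Hu, Y. Li, D. Yang, W. Yuan and Y. Zhang,
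\emph{Sharp Brezis--Seeger--Van Schaftingen--Yung formulae for higher-order gradients in ball Banach function spaces},
preprint (2025).

\bibitem{JohnenScherer}
H. Johnen and K. Scherer,
\emph{On the equivalence of the $K$-functional and moduli of continuity and some applications},
Lecture Notes in Math., vol. 571, Springer, 1977, 119--140.

\bibitem{KislyakovKruglyak}
S. Kislyakov and N. Kruglyak,
\emph{Extremal problems in interpolation theory, Whitney--Besicovitch coverings, and singular integrals},
Birkh\"auser, Basel, 2013.

\bibitem{Kruglyak}
N. Ya. Kruglyak,
\emph{Smooth analogues of the Calder\'on--Zygmund decomposition, quantitative covering theorems and the $K$-functional for the couple $(L_q,\dot W^k_p)$},
Algebra i Analiz \textbf{8} (1996), no. 4, 110--160.

\bibitem{RodiacVanSchaftingen}
R. Rodiac and J. Van Schaftingen,
\emph{Metric characterization of the sum of fractional Sobolev spaces},
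Studia Math. \textbf{258} (2021), 27--51.

\bibitem{RubinfeldSudan}
R. Rubinfeld and M. Sudan,
\emph{Robust characterizations of polynomials with applications to program testing},
SIAM J. Comput. \textbf{25} (1996), 252--271.

\bibitem{ROF}
L. I. Rudin, S. Osher and E. Fatemi,
\emph{Nonlinear total variation based noise removal algorithms},
Phys. D \textbf{60} (1992), 259--268.

\bibitem{VanSchaftingen}
J. Van Schaftingen,
\emph{Lifting of fractional Sobolev mappings to noncompact covering spaces},
arXiv:2301.07663.

\bibitem{Wojtaszczyk}
P. Wojtaszczyk,
\emph{Projections and non-linear approximation in the space $BV(\R^d)$},
Proc. London Math. Soc. (3) \textbf{87} (2003), 471--497.

\end{thebibliography}

\end{document}
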